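# Comparing the Möbius and Loewner energies along equipotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martino and Wang showed that the Loewner energy and the Möbius energy of a $K$-quasicircle satisfy $I^L\le \frac{6}{\pi^2}(\mathrm{M\ddot ob}-4)\le C_K I^L$. We give a short and elementary proof. For the first inequality, we compare the derivatives of the two energies along equipotentials, and the comparison reduces to Bessel's inequality. For the second, we estimate the length of the curve in a disc by the divergence theorem. The Hilbert–Schmidt and log-determinant formulas for the two energies are recovered as well.

## 1. Introduction

### 1.1. Background

This paper concerns two Möbius-invariant ways of measuring how far a Jordan curve $\Gamma\subset\mathbb C$ is from a circle. Let $f$ map the unit disc $\mathbb D$ conformally onto the inside of $\Gamma$. Let $g$ map $\mathbb D^*=\{|z|>1\}$ conformally onto the outside, fixing $\infty$. We translate $\Gamma$ so that $f(0)=0$.

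The *Loewner energy* comes from the theory of SLE [RW]. Wang [W] identified it with the universal Liouville action of Takhtajan–Teo [TT], which we take as the definition:
$$
I^L(\Gamma)=\frac1\pi\int_{\mathbb D}\Big|\frac{f''}{f'}\Big|^2+\frac1\pi\int_{\mathbb D^*}\Big|\frac{g''}{g'}\Big|^2+4\log\frac{|f'(0)|}{|g'(\infty)|}. \tag{1.1}
$$
The *Möbius energy* was introduced by O'Hara in knot theory, see [O]. With $d_\Gamma$ the arclength distance, it is
$$
\mathrm{M\ddot ob}(\Gamma)=\int_{\Gamma\times\Gamma}\Big(\frac1{|x-y|^2}-\frac1{d_\Gamma(x,y)^2}\Big)|dx|\,|dy|, \tag{1.2}
$$
and it is $+\infty$ if $\Gamma$ is not rectifiable. Both energies are finite exactly on the Weil–Petersson curves [TT, W, Bl, Bi]. Martino and Wang made this equivalence quantitative.

**Theorem 1.1** ([MW, Theorem 1.2]). *Every Jordan curve $\Gamma\subset\mathbb C$ satisfies*
$$
I^L(\Gamma)\le \frac6{\pi^2}\big(\mathrm{M\ddot ob}(\Gamma)-4\big). \tag{1.3}
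$$
*If $\Gamma$ is a $K$-quasicircle, then, with $C_K$ depending only on $K$,*
$$
\mathrm{M\ddot ob}(\Gamma)-4\le C_K\, I^L(\Gamma). \tag{1.4}
$$

Our purpose is to give a simpler proof of this theorem. We allow infinite values, and we do not use the qualitative equivalence. The optimization problems that are also studied in [MW] are not considered here.

### 1.2. Comparison via equipotentials

Define the matrix $A=(a_{mn})_{m,n\ge0}$ by
$$
k(z,\zeta):=\frac{\sqrt{f'(z)}\sqrt{f'(\zeta)}}{f(z)-f(\zeta)}-\frac1{z-\zeta}=\sum_{m,n\ge0}a_{mn}z^m\zeta^n,\qquad z,\zeta\in\mathbb D. \tag{1.5}
$$
The poles on the diagonal cancel, and $a_{mn}=-a_{nm}$. Up to a unimodular factor, $A$ is the matrix of the fermionic Grunsky operator of Kristel–Schippers–Staubach [KSS].

Martino and Wang deduce (1.3) from their identities
$$
\mathrm{M\ddot ob}(\Gamma)-4=4\pi^2\sum_{m,n}|a_{mn}|^2,\qquad I^L(\Gamma)=24\log\det(I+A^*A). \tag{1.6}
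$$
Their proof of the first identity goes through the Cauchy operator, the jump formula and spaces of half-order differentials. Their proof of the second uses the Faber isomorphism of [KSS], the variation of a Fredholm determinant, the quasiconformal variation formula of [TT], and continuity in the Weil–Petersson topology.

We need none of these tools. We obtain the first identity from Parseval's formula. In place of the second, we prove that the derivatives of the two sides of (1.3) are ordered along the equipotentials
$$
\Gamma_r:=f(r\,\mathbb S^1),\qquad 0<r<1.
$$
The derivative of $I^L(\Gamma_r)$ is a weighted sum of least-squares errors. Taking Faber polynomials as competitors gives exactly the derivative of $\frac6{\pi^2}\mathrm{M\ddot ob}(\Gamma_r)$.

Several ingredients come from earlier work.

- The action of the welding on half-densities, and its link with the Faber operator, appear in [KSS, MW]. The square root taken in Section 3.1 is used for another purpose in [MW, Section 5].
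- The derivative of $I^L(\Gamma_r)$ (Claim 3.3) was found by Vargas Pallete–Wang–Wolfram [VPWW, Theorem 5.3] using [TT]. We give a direct computation.
- Claim 3.4 is the free-fermion case of the Schwarzian transformation law of the stress tensor, see [FH].
- Weighted Faber polynomials serve as competitors in Szegő's theory of polynomials orthogonal on a curve [Sz, Chapter XVI]. Johansson [J] related that theory to $I^L$, also working with equipotentials.

### 1.3. Comparison via excess length

For (1.4), we write the Möbius energy as an integral of the length of the curve in a disc minus the diameter of that disc. We bound this excess using the unit vector field of Viklund–Wang [VW], whose Dirichlet energy is $\pi I^L$. We then sum over dyadic squares, in the spirit of [Bi], by a standard maximal function argument.

The argument for (1.4) in [MW] passes through the chord-arc constant and a trace theorem for chord-arc curves [WZ]. That constant is not bounded in terms of $K$, as polygonal approximations of the snowflake show. The proof below does not involve it, so it gives the dependence on $K$ alone that the theorem asserts.

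**Structure of the paper:** Section 2 lists the results we quote and proves the cosine formula for rough curves. Section 3 contains the proof of Theorem 1.1. Section 4, which that proof does not need, recovers the determinant formula.

**Notation:** We write $a\lesssim b$ when $a\le Cb$ with $C$ universal. The mean of $\phi$ over $[0,2\pi]$ is $\langle\phi\rangle$. The disc of centre $x$ and radius $r$ is $B_r(x)$, and $H^p$ is the Hardy space of $\mathbb D$. Integrals over planar regions are taken with respect to area.

## 2. Preliminaries

### 2.1. Conformal maps and quasicircles

The map $f$ extends to a homeomorphism of $\overline{\mathbb D}$. The curve $\Gamma$ is rectifiable if and only if $f'\in H^1$. In that case $t\mapsto f(e^{it})$ is absolutely continuous, with derivative $ie^{it}f'(e^{it})$ [P, Chapters 2 and 6].

A *$K$-quasicircle* is the image of a circle under a $K$-quasiconformal map of the sphere. For such a curve, $f$ has a $K^2$-quasiconformal extension to the sphere [A, Chapter IV]. Hence every $\Gamma_r$ is a $K^2$-quasicircle.

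There is also $\kappa=\kappa(K)\ge1$ such that every $K$-quasiconformal homeomorphism $\Psi$ of $\mathbb C$ satisfies [AIM, Chapter 3]
$$
|z-a|\le|z-a'|\ \Longrightarrow\ |\Psi(z)-\Psi(a)|\le\kappa\,|\Psi(z)-\Psi(a')|. \tag{2.1}
$$

### 2.2. Inversion and approximation

Let $\Gamma$ be analytic, and let $\Lambda\cup\{\infty\}$ be a Möbius image of $\Gamma$ through $\infty$. Let $f_\pm$ map the upper and lower half-planes $\mathbb H_\pm$ conformally onto the two sides $\Omega_\pm$ of $\Lambda$, fixing $\infty$. By [FHW, Theorem 2.1] and [W] respectively,
$$
\mathrm{M\ddot ob}(\Lambda)=\mathrm{M\ddot ob}(\Gamma)-4,\qquad I^L(\Gamma)=\frac1\pi\sum_\pm\int_{\mathbb H_\pm}\Big|\frac{f_\pm''}{f_\pm'}\Big|^2, \tag{2.2}
$$
where $\mathrm{M\ddot ob}(\Lambda)$ is defined by the integral (1.2).

By [VW, Corollary 1.5], if $I^L(\Gamma)<\infty$, then
$$
I^L(\Gamma_r)\to0\ \text{ as } r\to0,\qquad I^L(\Gamma_r)\uparrow I^L(\Gamma)\ \text{ as } r\uparrow1. \tag{2.3}
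$$
The first limit holds for every Jordan curve, since it can be applied to $\Gamma_{1/2}$. For every Jordan curve we also have
$$
I^L(\Gamma)\le\liminf_{r\to1}I^L(\Gamma_r). \tag{2.4}
$$
Indeed, the normalized exterior maps of $\Gamma_r$ converge locally uniformly by Carathéodory's kernel theorem, and Fatou's lemma applies to (1.1).

### 2.3. The cosine formula

For an absolutely continuous parametrization $\gamma$ of $\Gamma$, set
$$
q(s,t)=\frac{\gamma'(s)\gamma'(t)}{(\gamma(s)-\gamma(t))^2}.
$$
The next formula is due to Doyle and Schramm, see [O]. We include a proof because we need it without any smoothness assumption.

**Lemma 2.1.** *If $\mathrm{M\ddot ob}(\Gamma)<\infty$, then $\mathrm{M\ddot ob}(\Gamma)-4=\iint(|q|-\operatorname{Re}q)\,ds\,dt$.*

*Proof.* The integral does not depend on the parametrization, so let $\gamma:\mathbb R/L\mathbb Z\to\Gamma$ have unit speed. Write $d$ for the distance between $s$ and $t$ in $\mathbb R/L\mathbb Z$. For $0<\varepsilon<L/2$, put
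$$
\lambda(\varepsilon)=\int_0^L\log\frac{\varepsilon}{|\gamma(s+\varepsilon)-\gamma(s)|}\,ds\ \ge0.
$$
Integrating $q$ in $t$ gives
$$
\iint_{d>\varepsilon}\operatorname{Re}q=\operatorname{Re}\int_0^L\Big(\frac{\gamma'(s)}{\gamma(s)-\gamma(s-\varepsilon)}+\frac{\gamma'(s)}{\gamma(s+\varepsilon)-\gamma(s)}\Big)ds=\frac{2L}\varepsilon-2\lambda'(\varepsilon).
$$
Here each of the two terms contributes $\frac{d}{d\varepsilon}\int_0^L\log|\gamma(s+\varepsilon)-\gamma(s)|\,ds$, as one sees by translating $s$. Since $\iint_{d>\varepsilon}d^{-2}=2L/\varepsilon-4$, we get
$$
\iint_{d>\varepsilon}(|q|-\operatorname{Re}q)=\iint_{d>\varepsilon}(|q|-d^{-2})-4+2\lambda'(\varepsilon).
$$
By monotone convergence, $\lambda'(\varepsilon)$ has a limit $c\in(-\infty,\infty]$ as $\varepsilon\to0$. It remains to see that $c=0$.

The inequality $2\log x\le x^2-1$ gives $\int_0^{L/2}\lambda(\varepsilon)\varepsilon^{-2}d\varepsilon\le\mathrm{M\ddot ob}(\Gamma)<\infty$. So $\lambda(\varepsilon_j)/\varepsilon_j\to0$ along some sequence $\varepsilon_j\to0$. In particular $\lambda(\varepsilon)=\int_0^\varepsilon\lambda'$, so that $\lambda(\varepsilon)/\varepsilon\to c$. Hence $c=0$. ∎

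## 3. Inequalities between the two energies

### 3.1. Möbius energy and Parseval's formula

We begin with the first identity in (1.6), which turns out to hold for all Jordan curves.

**Proposition 3.1.** *For every Jordan curve, $\mathrm{M\ddot ob}(\Gamma)-4=4\pi^2\sum_{m,n}|a_{mn}|^2$ in $[0,\infty]$.*

*Proof.* Suppose first that $\mathrm{M\ddot ob}(\Gamma)<\infty$, and take $\gamma(t)=f(e^{it})$. For $0<\alpha<2\pi$, let $F_\alpha(z)=e^{i\alpha/2}z\,k(e^{i\alpha}z,z)$. By (1.5),
$$
q(t+\alpha,t)=\Big(\frac1{2\sin(\alpha/2)}+iF_\alpha(e^{it})\Big)^2,\qquad\text{so}\qquad |q|-\operatorname{Re}q=2\big(\operatorname{Re}F_\alpha(e^{it})\big)^2.
$$
We have $\sqrt{f'}\in H^2$. The function $z/(f(e^{i\alpha}z)-f(z))$ is bounded, because $f$ is continuous and injective on $\overline{\mathbb D}$ and $f'(0)\neq0$. Thus $F_\alpha\in H^1$, and $F_\alpha(0)=0$. Parseval's formula in $t$ gives
$$
\int_0^{2\pi}2\big(\operatorname{Re}F_\alpha(e^{it})\big)^2dt=2\pi\sum_{j\ge0}\Big|\sum_{m+n=j}a_{mn}e^{im\alpha}\Big|^2.
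$$
Integrating in $\alpha$ and using Lemma 2.1 proves the identity in this case.

The coefficients of $z\mapsto f(rz)$ are $r^{m+n+1}a_{mn}$. So for any Jordan curve, the case just treated gives
$$
\mathrm{M\ddot ob}(\Gamma_r)-4=4\pi^2\sum_{m,n}r^{2(m+n+1)}|a_{mn}|^2. \tag{3.1}
$$

It remains to show that $\sum|a_{mn}|^2<\infty$ implies $\mathrm{M\ddot ob}(\Gamma)<\infty$. If the sum is finite, then
$$
\sqrt{f'(0)}\sqrt{f'(z)}=f(z)k(z,0)+f(z)/z
$$
lies in $H^2$, so $f'\in H^1$. As $r\to1$, the parametrizations $f(re^{it})$ converge uniformly, and their derivatives converge in $L^1$ and almost everywhere. Fatou's lemma in (1.2) gives $\mathrm{M\ddot ob}(\Gamma)\le\liminf\mathrm{M\ddot ob}(\Gamma_r)$, which is finite by (3.1). ∎

### 3.2. Loewner energy and Bessel's inequality

The inequality (1.3) comes from the following differential version.

**Proposition 3.2.** *For every Jordan curve and $0<r<1$,*
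$$
\frac{d}{dr}I^L(\Gamma_r)\le\frac6{\pi^2}\,\frac{d}{dr}\mathrm{M\ddot ob}(\Gamma_r).
$$

Replacing $f$ by $f(r\,\cdot)$, we may assume that $f$ is conformal near $\overline{\mathbb D}$ and compute at $r=1$. Then $g$ extends conformally across $\mathbb S^1$.

Define the welding $h$ by $f(e^{it})=g(e^{ih(t)})$. It is a smooth increasing diffeomorphism of $\mathbb R$ with $h(t+2\pi)=h(t)+2\pi$. Writing $z=e^{it}$ and $w=e^{ih(t)}$, we have
$$
zf'(z)=h'(t)\,wg'(w). \tag{3.2}
$$
Put $\eta=h''/h'$ and
$$
S=\langle\,\eta^2-h'^2+1\,\rangle.
$$
Up to a constant factor, $S$ is the Schwarzian action of $h$.

**Claim 3.3** ([VPWW]). *We have $\frac{d}{dr}\big|_{r=1}I^L(\Gamma_r)=2S$.*

*Proof.* We first justify the usual Hadamard variation. Seek an exterior map of $\Gamma_r$ in the form $g_r=g+wg'P_r$. Here $P_r$ is holomorphic on $\mathbb D^*\cup\{\infty\}$, real at $\infty$, and of class $W^{4,2}$ on $\mathbb S^1$. The equation to solve is
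$$
\log|f^{-1}\circ g_r|=\log r\quad\text{on }\mathbb S^1.
$$
By (3.2), its linearization is $P\mapsto(\operatorname{Re}P)/h'$, which is an isomorphism onto the real $W^{4,2}$ functions. The implicit function theorem gives a solution depending smoothly on $r$ near $1$, and $g_r$ is conformal by the argument principle. With $P=\partial_rP_r|_{r=1}$, we obtain
$$
\partial_rg_r|_{r=1}=wg'P,\qquad \rho(w):=\operatorname{Re}P(w)=h'(t).
$$

Let $N=wg''/g'$, which vanishes at $\infty$. The derivative of $\log g_r'$ is $P+wP'+PN$. By Parseval's formula, with means taken in $\theta=\arg w$, the two terms of (1.1) that involve $g$ have total derivative
$$
\delta_g=-2\operatorname{Re}\big\langle(P+wP'+PN)\overline N\big\rangle_\theta-4\langle\rho\rangle_\theta.
$$
Since $\langle P\,(N+wN')\rangle_\theta=0$ and $\operatorname{Re}(wN')=\partial_\theta\operatorname{Im}N$, we have
$$
\operatorname{Re}\big\langle(P+wP')\overline N\big\rangle_\theta=\operatorname{Re}\big\langle P\,\overline{(N+wN')}\big\rangle_\theta=2\big\langle\rho\operatorname{Re}N-\partial_\theta\rho\,\operatorname{Im}N\big\rangle_\theta.
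$$
Substitute $\theta=h(t)$, so that $\rho\,d\theta=h'^2dt$ and $\partial_\theta\rho\,d\theta=h''dt$. Then
$$
\delta_g=-2\big\langle h'^2|1+N|^2-2h''\operatorname{Im}N+h'^2\big\rangle_t.
$$

The interior map of $\Gamma_r$ is $f(r\,\cdot)$. With $M=zf''/f'$, which has mean zero, the two terms of (1.1) that involve $f$ have total derivative
$$
\delta_f=2\langle|M|^2\rangle_t+4=2\big\langle|1+M|^2+1\big\rangle_t.
$$
The logarithmic derivative of (3.2) reads $1+M=h'(1+N)-i\eta$. Hence
$$
|1+M|^2=h'^2|1+N|^2-2h''\operatorname{Im}N+\eta^2,
$$
and $\delta_f+\delta_g=2S$. ∎

Next we write $S$ as a sum of squares. Consider the functions with $\phi(t+2\pi)=-\phi(t)$, normed by $\|\phi\|^2=\langle|\phi|^2\rangle$. The map $\phi\mapsto\sqrt{h'}\,\phi\circ h$ is unitary on this space. So we have two orthonormal bases,
$$
e_p(t)=e^{ipt},\qquad \tilde e_p(t)=\sqrt{h'(t)}\,e^{iph(t)},\qquad p\in\mathbb Z+\tfrac12.
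$$
Let $\Pi_0$ and $\Pi$ be the orthogonal projections onto the closed spans of $(e_p)_{p>0}$ and $(\tilde e_p)_{p>0}$.

**Claim 3.4.** *We have $S=24\sum_{n\ge0}(2n+1)\,\|\Pi e_{-n-1/2}\|^2$.*

*Proof.* For smooth $\phi$,
$$
\Pi_0\phi(s)=\frac12\phi(s)+\mathrm{p.v.}\int_{s-\pi}^{s+\pi}\frac{i\,\phi(t)}{2\sin\frac{s-t}2}\,\frac{dt}{2\pi},
$$
as one checks on each $e_p$. A smooth change of variable preserves the principal value. Hence $\Pi-\Pi_0$ has kernel $iR$ with respect to $dt/2\pi$, where
$$
R(s,t)=\frac{\sqrt{h'(s)h'(t)}}{2\sin\frac{h(s)-h(t)}2}-\frac1{2\sin\frac{s-t}2}.
$$
The poles cancel, so $R$ is smooth. Taylor's formula gives
$$
\frac{\sqrt{h'(s)h'(t)}}{h(s)-h(t)}=\frac1{s-t}+\frac{s-t}{12}\Big(\eta'-\frac{\eta^2}2\Big)(t)+O(|s-t|^2),\qquad \frac1{2\sin\frac x2}=\frac1x+\frac x{24}+O(x^3).
$$
Therefore $\partial_sR(t,t)=\frac1{24}(2\eta'-\eta^2+h'^2-1)$, and its mean is $-S/24$.

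We compute the same mean from the Fourier series $iR(s,t)=\sum c_{pp'}e_p(s)\overline{e_{p'}(t)}$. The $c_{pp'}$ are the matrix entries of $\Pi-\Pi_0$, and they decay rapidly. For $p>0$, we have $c_{-p,-p}=\|\Pi e_{-p}\|^2$. Since $R$ is real, $c_{pp}=-\overline{c_{-p,-p}}$. Thus
$$
\langle\partial_sR(t,t)\rangle=\sum_pp\,c_{pp}=-2\sum_{p>0}p\,\|\Pi e_{-p}\|^2.\qquad ∎
$$

The norm $\|\Pi e_{-n-1/2}\|$ is the distance from $e_{-n-1/2}$ to $\ker\Pi$. Faber polynomials supply a competitor.

**Claim 3.5.** *For $n\ge0$, the function $v_n=e_{-n-1/2}+\sum_ma_{mn}e_{m+1/2}$ lies in $\ker\Pi$.*

*Proof.* For small $\zeta$, expand
$$
\frac{\sqrt{f'(\zeta)}}{x-f(\zeta)}=\sum_{n\ge0}\Phi_n(x)\,\zeta^n.
$$
Since $f(0)=0$, each $\Phi_n$ is a polynomial of degree $n+1$ in $1/x$ without constant term. Take the coefficient of $\zeta^n$ in (1.5), and then the square root of (3.2). For a suitable branch of $\sqrt{g'}$, this gives
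$$
v_n=e^{it/2}\sqrt{f'(z)}\,\Phi_n(f(z))=\sqrt{h'}\,e^{ih/2}\sqrt{g'(w)}\,\Phi_n(g(w)). \tag{3.3}
$$
The function $\sqrt{g'}\,\Phi_n\circ g$ is holomorphic near $\overline{\mathbb D^*}$ and vanishes at $\infty$. It is therefore a series in negative powers of $w$, so $v_n$ is a series in the $\tilde e_p$ with $p<0$. ∎

*Proof of Proposition 3.2.* By Claim 3.5 and Bessel's inequality,
$$
\|\Pi e_{-n-1/2}\|^2=\Big\|\Pi\sum_ma_{mn}e_{m+1/2}\Big\|^2\le\sum_m|a_{mn}|^2.
$$
Claims 3.3 and 3.4, together with $|a_{mn}|=|a_{nm}|$, now give
$$
\frac{d}{dr}\Big|_{r=1}I^L(\Gamma_r)\le48\sum_{m,n}(2n+1)|a_{mn}|^2=48\sum_{m,n}(m+n+1)|a_{mn}|^2.
$$
By (3.1), the right-hand side is $\frac6{\pi^2}\frac{d}{dr}\big|_{r=1}\mathrm{M\ddot ob}(\Gamma_r)$. ∎

### 3.3. Möbius energy and excess length

We turn to the reverse bound, first for analytic curves.

**Proposition 3.6.** *Every analytic $K$-quasicircle satisfies*
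$$
\mathrm{M\ddot ob}(\Gamma)-4\lesssim\kappa^2(1+\log\kappa)\,I^L(\Gamma),
$$
*where $\kappa=\kappa(K)$ is the constant in (2.1).*

*Proof.* We use the notation of Section 2.2, and let $\mu$ be arclength measure on $\Lambda$. Define $u:\mathbb C\to\mathbb S^1$ by $u\circ f_\pm=f_\pm'/|f_\pm'|$. On $\Lambda$, both definitions give the unit tangent with $\Omega_+$ on the left. So $u$ is locally Lipschitz, and by (2.2) and conformal invariance,
$$
\int_{\mathbb C}|\nabla u|^2=\pi I^L(\Gamma). \tag{3.4}
$$
The outer normal of $\Omega_+$ is $-iu$. For Lipschitz $\phi\ge0$ with compact support, the divergence theorem gives
$$
\int\phi\,d\mu=\int_{\Omega_+}\operatorname{div}(-i\phi u)\le\int_{\mathbb C}\big(|\nabla\phi|+\phi\,|\nabla u|\big). \tag{3.5}
$$

For $x\in\Lambda$, define the excess $X(x,r)=\mu(B_r(x))-2r$. It is the measure of the set of $y\in\Lambda$ with $|x-y|<r\le d_\Lambda(x,y)$. The integrand of (1.2) equals $\int_{|x-y|}^{d_\Lambda(x,y)}2r^{-3}dr$, so Tonelli's theorem yields
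$$
\mathrm{M\ddot ob}(\Lambda)=\sum_Q\int_Q\int_{\ell/2}^{\ell}\frac{2X(x,r)}{r^3}\,dr\,d\mu(x). \tag{3.6}
$$
Here $Q$ runs over the half-open dyadic squares that meet $\Lambda$, and $\ell$ is the side length of $Q$. Let $3Q$ and $5Q$ be the concentric dilates of $Q$, and put
$$
b_Q=\ell\,\Big(\frac1{|5Q|}\int_{5Q}|\nabla u|^{4/3}\Big)^{3/4}.
$$

*Step 1: the term of (3.6) indexed by $Q$ is $\lesssim b_Q^2$.*

Take a cutoff $0\le\chi\le1$ that equals $1$ on $3Q$, is supported in $5Q$, and has $|\nabla\chi|\lesssim1/\ell$. By (3.5) and Hölder's inequality,
$$
\mu(3Q)\lesssim\ell\,(1+b_Q). \tag{3.7}
$$

Let $x\in Q\cap\Lambda$ and $r\le\ell$, so that $B=B_r(x)\subset3Q$. For any unit vector $e$, the integral of $\operatorname{Re}(\bar e\,dz)$ around $\partial(\Omega_+\cap B)$ vanishes. Its integral over any union of arcs of $\partial B$ is at most $2r$ in absolute value. Hence $\int_B\operatorname{Re}(\bar eu)\,d\mu\le2r$, and
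$$
X(x,r)\le\int_B\big(1-\operatorname{Re}(\bar eu)\big)d\mu\le\frac12\int\chi\,|u-e|^2d\mu.
$$

Choose $e$ to be a unit vector nearest to the mean $c$ of $u$ over $5Q$. Since $|u|=1$, we have $|u-e|\le2|u-c|$. The Sobolev–Poincaré inequality for $W^{1,4/3}\subset L^4$ then gives
$$
\Big(\frac1{|5Q|}\int_{5Q}|u-e|^4\Big)^{1/4}\lesssim b_Q.
$$
Apply (3.5) to $\phi=\chi|u-e|^2$. Using $|u-e|\le2$ and Hölder's inequality, we get
$$
X(x,r)\lesssim\int_{5Q}\Big(\frac{|u-e|^2}{\ell}+|u-e|\,|\nabla u|\Big)\lesssim\ell\,b_Q^2. \tag{3.8}
$$

We also have $X(x,r)\le\mu(3Q)$. By (3.7) and (3.8), the term indexed by $Q$ is therefore
$$
\lesssim(1+b_Q)\min(b_Q^2,\,1+b_Q)\le4b_Q^2.
$$

*Step 2: summation over $Q$.*

Write $\Lambda=\Psi(\mathbb R)$, with $\Psi$ a $K$-quasiconformal homeomorphism of $\mathbb C$. Given $Q$, pick $a\in\mathbb R$ with $\Psi(a)\in Q$, and $y>0$ with $|\Psi(a+iy)-\Psi(a)|=\ell$. Since $a$ is the real point nearest to $a+iy$, (2.1) shows that $\Psi(a+iy)$ is at distance at least $\ell/\kappa$ from $\Lambda$.

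Let $E_Q$ be the disc of radius $\ell/(2\kappa)$ about $\Psi(a+iy)$. Then $E_Q\subset5Q$, and
$$
\frac{\ell}{2\kappa}\le\operatorname{dist}(\cdot,\Lambda)\le2\ell\quad\text{on }E_Q.
$$
So a given point lies in $E_Q$ for at most $3+\log_2\kappa$ values of $\ell$, and for at most $25$ squares of each size.

Let $\mathcal M$ be the uncentred maximal function of $|\nabla u|^{4/3}$ over squares with sides parallel to the axes. On $E_Q$ we have $b_Q^2\le\ell^2\mathcal M^{3/2}$. The maximal theorem in $L^{3/2}$ gives
$$
\sum_Qb_Q^2\lesssim\kappa^2\sum_Q\int_{E_Q}\mathcal M^{3/2}\lesssim\kappa^2(1+\log\kappa)\int_{\mathbb C}|\nabla u|^2.
$$
We conclude by Step 1, (3.6), (3.4) and (2.2). ∎

### 3.4. Proof of Theorem 1.1

As $r\to0$, both $I^L(\Gamma_r)$ and $\mathrm{M\ddot ob}(\Gamma_r)-4$ tend to $0$, by (2.3) and (3.1). Integrate Proposition 3.2, and then use (3.1) and Proposition 3.1:
$$
I^L(\Gamma_r)\le\frac6{\pi^2}\big(\mathrm{M\ddot ob}(\Gamma_r)-4\big)\le\frac6{\pi^2}\big(\mathrm{M\ddot ob}(\Gamma)-4\big).
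$$
Now (1.3) follows from (2.4).

For (1.4), we may assume that $I^L(\Gamma)<\infty$. Each $\Gamma_r$ is an analytic $K^2$-quasicircle. By Proposition 3.6 and (2.3),
$$
\mathrm{M\ddot ob}(\Gamma_r)-4\le C_K\,I^L(\Gamma_r)\le C_K\,I^L(\Gamma).
$$
As $r\to1$, the left-hand side increases to $\mathrm{M\ddot ob}(\Gamma)-4$, by (3.1) and Proposition 3.1. ∎

## 4. Recovering the log-determinant

Solving the least-squares problem of Section 3.2 exactly gives the second identity in (1.6).

**Proposition 4.1** ([MW]). *If both energies of $\Gamma$ are finite, then $I^L(\Gamma)=24\log\det(I+A^*A)$.*

*Proof.* We first work in the analytic setting of Section 3.2. For $j\ge1$, the function $(w^{-j}/\sqrt{g'})\circ g^{-1}$ is holomorphic near the closed exterior of $\Gamma$ and vanishes at $\infty$. By Runge's theorem, it is a uniform limit there of linear combinations of the $\Phi_n$. By (3.3), the $v_n$ thus span a dense subspace of $\ker\Pi$.

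In the coordinates $(e_{-n-1/2})_n$ and $(e_{m+1/2})_m$, this says that $\ker\Pi$ is the graph of $A$. The squared distance from $(\xi,0)$ to this graph is
$$
\min_{\xi'}\big(\|\xi-\xi'\|^2+\|A\xi'\|^2\big)=(T\xi,\xi),\qquad T=A^*A(I+A^*A)^{-1}.
$$
Hence $\|\Pi e_{-n-1/2}\|^2=T_{nn}$. With $D=\operatorname{diag}(n+\frac12)$, Claims 3.3 and 3.4 give
$$
\frac{d}{dr}\Big|_{r=1}I^L(\Gamma_r)=96\operatorname{tr}(DT).
$$

The matrix of $\Gamma_r$ is $A_r=r^DAr^D$, and its entries decay exponentially. Antisymmetry gives $AA^*=\overline{A^*A}$, so $A(I+A^*A)^{-1}A^*=\overline T$. Therefore
$$
\frac{d}{dr}\Big|_{r=1}\log\det(I+A_r^*A_r)=2\operatorname{Re}\operatorname{tr}\big[(I+A^*A)^{-1}A^*(DA+AD)\big]=4\operatorname{tr}(DT).
$$

Now return to the given curve, and apply these two formulas to each $f(r\,\cdot)$. The functions $I^L(\Gamma_r)$ and $24\log\det(I+A_r^*A_r)$ have the same derivative on $(0,1)$ and tend to $0$ as $r\to0$. So they agree. Finally let $r\to1$, using (2.3) and the convergence $A_r\to A$ in Hilbert–Schmidt norm. ∎

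**Remark 4.2.** The constant $6/\pi^2$ in (1.3) is sharp. If $\Gamma$ is not a circle, then $A\ne0$, and $\log\det(I+A_r^*A_r)\sim\|A_r\|_{\rm HS}^2$ as $r\to0$.
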